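\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{{\bf X}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the sharp random matrix approximation of Young diagrams associated with inhomogeneous random words}
\author{Claude}
\date{Autonomous unpublished manuscript}
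\maketitle

\begin{abstract}
\noindent The total variation distance between the shape of the Young diagrams of an inhomogeneous random word and its rounded random matrix approximation is determined, up to absolute constants, as soon as each letter is expected to appear at least once. This gives the rate $1/\sqrt n$ for a fixed alphabet, and a necessary and sufficient condition for convergence when the alphabet varies. The limiting laws of the first rows are also found, for arbitrary sequences of alphabets.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be iid letters from an ordered alphabet of size $m$, and let $p_1\ge\cdots\ge p_m>0$ be the probabilities of the letters, listed in non-increasing order. The Robinson--Schensted--Knuth (RSK) correspondence sends the word $X_1\cdots X_n$ to two Young tableaux with a common shape $\lambda=(\lambda_1,\dots,\lambda_m)$. The first row $\lambda_1$ is the length $LI_n$ of the longest weakly increasing subsequence of the word. The law of the shape is (see \cite{ITW})
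\begin{equation}\label{law}
P(\lambda)=f^\lambda s_\lambda(p),\qquad f^\lambda=\frac{n!\,\Delta(h)}{h_1!\cdots h_m!},\qquad h_i=\lambda_i+m-i,
\end{equation}
where $s_\lambda$ is the Schur function and $\Delta(h)=\prod_{i<j}(h_i-h_j)$.

For a fixed uniform alphabet, Tracy and Widom \cite{TW} described the fluctuations of $LI_n$, and Johansson \cite{Jo} those of $\lambda$, by means of the traceless Gaussian Unitary Ensemble (GUE). Its, Tracy and Widom \cite{ITW} treated non-uniform letters. Houdr\'e and Xu \cite[Theorem 3.1 and Remark 3.2]{HX} proved that, for fixed $m$ and $p$,
\begin{equation}\label{HX}
\left(\frac{\lambda_i-np_i}{\sqrt{np_i}}\right)_{1\le i\le m}\Longrightarrow(\xi_1,\dots,\xi_m),
\end{equation}
where $\xi$ is a Brownian functional, distributed as the spectrum of their generalized traceless GUE. Markov words are studied in \cite{HL} and \cite{HK}.

Later work has looked at the rate in (\ref{HX}) and at its range of validity. For $LI_n$, Houdr\'e and Talata \cite{HT} gave the rate $\log n/\sqrt n$ in Kolmogorov distance. They obtained $1/\sqrt n$ for uniform binary letters, and left open whether this rate holds in general. Deslandes and Houdr\'e \cite{DH} revisited the coupling in that proof and showed that the constant has to depend on the gaps between the $p_i$. They obtained the rate $(\log n)^2/\sqrt n$ for $LI_n$ and, for uniform letters, for the cumulative shape. When $m$ grows with $n$, Tracy--Widom limits are proved in \cite{Jo}, \cite{BH} and \cite{DH}. For non-uniform letters, these require bounds on $m$ and on the second largest probability.

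The present paper shows that the accuracy of (\ref{HX}) is governed by a single quantity. With $d_i$ the multiplicity of $p_i$, let
\begin{equation}\label{Gamma}
\Gamma(p)=\sum_{i=1}^m\frac{(m-i+1)^2}{p_i}+\sum_{i,j:\ p_i>p_j}\frac{d_jp_i+d_ip_j}{(p_i-p_j)^2}.
\end{equation}
Section 2 collects estimates on the generalized traceless GUE. In Section 3, we prove that the total variation distance between $\lambda$ and a rounding of $(np_i+\sqrt{np_i}\,\xi_i)_i$ is, up to absolute constants,
$$\min\Big(1,\sqrt{\Gamma(p)/n}\Big),\qquad\text{for all } m\ge2,\text{ all } p \text{ and all } n\ge 1/p_m.$$
In Section 4, Poissonization gives the limiting laws of the first rows with no restriction on the alphabets. The Appendix completes the proof of the lower bound.

Throughout, $c$ and $C$ are positive constants which may change from line to line. Outside Section 4 they are absolute, as are the constants implied by $O(\cdot)$ and $\asymp$.

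\section{Estimates for the Generalized Traceless GUE}

Let $m\ge2$, $a_i=np_i$, $\eps=\sqrt{\Gamma(p)/n}$ and, for $v\in\R^m$, $|v|_a^2=\sum_iv_i^2/a_i$. A {\it block} is a maximal set of indices sharing the same probability. A prime on a sum or a product indicates that it runs over the pairs $i<j$ in a same block, and a double prime that it runs over the pairs $i<j$ in different blocks. Let $V(x)={\prod}'(x_i-x_j)$. Let $r_i=m-i$, let $\bar r_i$ be the average of $r$ over the block of $i$, and set
$$\rho_i=r_i-\bar r_i,\qquad \tau_i=\sum_{j:\,p_j\ne p_i}\frac{p_i}{p_i-p_j},\qquad
b_i=\sum_{j:\,p_j\ne p_i}\frac{\min(p_i,p_j)}{p_i-p_j}=\tau_i-\bar r_i+\frac{d_i-1}2.$$
The vectors $\bar r$, $\tau$ and $b$ are constant on each block, $\rho$ sums to zero on each block, $\sum_ib_i=0$, and
\begin{equation}\label{tau}
{\sum}''\,\frac{v_i-v_j}{a_i-a_j}=\sum_i\frac{\tau_iv_i}{a_i},\qquad v\in\R^m.
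\end{equation}

\begin{lem}\label{algebra}
We have $\eps^2=|r+\one|_a^2+|\tau|_a^2$, $\ \sum_id_i^2/a_i\le3\eps^2$, and $\eps^2\le C\left(|b|_a^2+|\rho|_a^2+1/a_m\right)$.
\end{lem}

\pf Expand $|\tau|_a^2$ as the sum of $a_i/((a_i-a_j)(a_i-a_l))$ over $j,l$ outside the block of $i$. Triples from three different blocks cancel under cyclic permutation. The other triples give $1/n$ times the second sum in (\ref{Gamma}), which is the first claim. The second holds since $\sum(r_i+1)^2\ge d^3/3$ over a block of size $d$.

As $0\le\tau_i-b_i\le r_i$, it remains to bound $|r+\one|_a^2$. For $s\in\Z$, let $I_s=\{i:2^s\le1/a_i<2^{s+1}\}$ have $N_s$ elements, and let $T=\sum_s2^sN_s^3$. By Minkowski's inequality in $\ell^3$,
$$|r+\one|_a^2\le2\sum_s\Big(\sum_{j\ge0}2^{-j/3}\,2^{(s+j)/3}N_{s+j}\Big)^3\le CT.$$
Let $\phi_i=\sum_l1/(a_i+a_l)$. Then $\sum_ia_i\phi_i^2\le\sum_{i,j,l}1/\max(a_i,a_j,a_l)\le3|r+\one|_a^2\le CT$, and so
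$$C|b|_a\sqrt T\ge-\sum_ib_i\phi_i={\sum}''\sum_l\frac{a_j}{(a_i+a_l)(a_j+a_l)}\ge\frac18\sum_s2^sN_sE_s,$$
where $E_s$ counts the pairs $i<j$ of $I_s$ lying in different blocks.

If no block in $I_s$ has more than $N_s/2$ elements, then $E_s\ge N_s^2/4$. Otherwise, either $N_s=1$, or $I_s$ contains a block of size $d\ge\max(2,N_s/2)$. Such a block contributes at least $2^s(d^3-d)/12\ge c2^sN_s^3$ to $|\rho|_a^2$. The classes with $N_s=1$ contribute at most $2/a_m$ to $T$. Hence $T\le C|b|_a\sqrt T+C|\rho|_a^2+2/a_m$, and the last claim follows. \epf

Let $\X$ be a direct sum of independent GUE matrices, one for each block, with density proportional to $e^{-\mathrm{tr}\,\X^2/2}$. Let $Z=\sum_i\sqrt{p_i}\,\X_{i,i}$. The generalized traceless GUE of \cite{HX} is $\X^0=\X-Z\,\diag(\sqrt{p_i})$. It is independent of $Z$, and is a standard Gaussian vector in the orthogonal complement of $\diag(\sqrt{p_i})$. We use freely three dimension-free facts about such vectors (see \cite{Bo}): the Poincar\'e inequality, the concentration of Lipschitz functions, and the equivalence of the moments of polynomials of degree at most four.

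Let $\xi$ be the spectrum of $\X^0$, in non-increasing order within each block, and let
$$L=(a_i+\sqrt{a_i}\,\xi_i)_{1\le i\le m}.$$
To a point $y$ of the hyperplane $\sum_iy_i=n$ we always associate $x_i=(y_i-a_i)/\sqrt{a_i}$. Conditioning the eigenvalue density of $\X$ on $Z=0$ shows that the density of $L$, with respect to $dy_1\cdots dy_{m-1}$, is
\begin{equation}\label{g}
g(y)=\sqrt{2\pi n}\ \frac{V(x)^2}{V(r)}\prod_{i=1}^m\frac{e^{-x_i^2/2}}{\sqrt{2\pi a_i}}
\end{equation}
on the {\it chamber} where $y$ decreases within each block, and $g=0$ elsewhere.

\begin{prop}\label{moments}
If the indices run over a block of size $d$, with letter probability $q$, then
$$\E\sum_i\xi_i^2=d(d-q),\qquad \E\sum_i\xi_i^4=2d^3+O(d),$$
$$\E\sum_{i<j}\frac1{(\xi_i-\xi_j)^2}\le\frac{d^2}4,\qquad \E\sum_{i<j}\frac{(j-i)^2}{(\xi_i-\xi_j)^2}\le\frac{d^3}4.$$
If $i$ and $j$ run over two different blocks, the average of $(\sqrt{a_i}\xi_i-\sqrt{a_j}\xi_j)^2$ has mean $a_id_i+a_jd_j-(a_i-a_j)^2/n$.
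\end{prop}

\pf The $\xi_i+\sqrt qZ$ form a GUE spectrum, whose second and fourth power sums have means $d^2$ and $2d^3+d$. Since $qd\le1$, the first two claims follow. The last one follows from the first and from $\E\,\X^0_{i,i}\X^0_{j,j}=-\sqrt{p_ip_j}$.

On $\R^d$, let $\Sigma=\sum_{i<j}(x_i-x_j)^{-2}$ and $w=\nabla\log|\Delta|$. Then $|w|^2=2\Sigma=-\mathrm{div}\,w$ and $w\cdot x=\binom d2$. Integrating $\mathrm{div}(w\Delta^2e^{-|x|^2/2})$ gives $\E\Sigma=d(d-1)/4$. Finally, by convexity,
$$\sum_{i<j}\frac{(j-i)^2}{(\xi_i-\xi_j)^2}\le\sum_{i<j}\frac1{j-i}\sum_{i\le l<j}\frac1{(\xi_l-\xi_{l+1})^2}\le d\,\Sigma(\xi),$$
since at most $s$ pairs with $j-i=s$ satisfy $i\le l<j$. \epf

For $v$ with $\sum_iv_i=0$, define on the chamber
$$S_v=\partial_v\log g=-\sum_i\frac{v_ix_i}{\sqrt{a_i}}+2{\sum}'\frac{v_i-v_j}{y_i-y_j},\qquad
J_v=-\partial_vS_v=|v|_a^2+2{\sum}'\frac{(v_i-v_j)^2}{(y_i-y_j)^2}.$$
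Inside an expectation, functions of $y$ are evaluated at $L$ unless otherwise stated. The function $g$ has a locally Lipschitz gradient on the whole hyperplane, and its first two derivatives decay rapidly. Hence $\partial_v^2g=(S_v^2-J_v)g$ integrates to zero and, by Taylor's formula,
\begin{equation}\label{shift}
\E S_v^2=\E J_v,\qquad\|g(\cdot+v)-g\|_1\le(\E J_v)^{1/2},\qquad\|g(\cdot+v)-g-gS_v\|_1\le\E J_v.
\end{equation}
The first correction to (\ref{HX}) will turn out to be
$$H=S_\rho+\Pi,\qquad\text{where}\quad\Pi(y)=\sum_i\frac1{\sqrt{a_i}}\left(\frac{x_i^3}6+\Big(\tau_i-\bar r_i-\frac12\Big)x_i\right).$$
Note that $\sqrt n\,H(L)$ is a function of $\xi$ which does not depend on $n$.

\begin{prop}\label{size}
We have $\E\Pi=0$, $\ \E S_\rho^2=\E J_\rho\le C\eps^2$, $\ \E\Pi^2\le C\eps^2$, and $\E|H|\asymp\eps$.
\end{prop}

\pf Replacing $\X^0$ by $-\X^0$ changes the sign of $\xi$ and reverses its order within each block. This preserves $S_\rho(L)$ and changes the sign of $\Pi(L)$. Thus $\E\Pi=0$ and $\E|H|\ge\max(\E|S_\rho|,\E|\Pi|)$. Moreover, $\Pi(L)$ is a cubic polynomial in $\X^0$, whose gradient satisfies
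\begin{equation}\label{grad}
|\nabla\Pi|^2\le C\Big(\eps^2+\sum_i\xi_i^4/a_i\Big).
\end{equation}
The upper bounds follow from Lemma \ref{algebra}, Proposition \ref{moments} and the Poincar\'e inequality.

If $\rho\ne0$, let $W=|\rho|_a^{-1}\sum_i\rho_i(\xi_i-\E\xi_i)/\sqrt{a_i}$. By the Hoffman--Wielandt inequality, $W$ is a $1$-Lipschitz function of $\X^0$, so $\E W^2\le1$. Integrating by parts,
$$\E|S_\rho|\ge-\E(S_\rho\sin W)=|\rho|_a\,\E\cos W\ge|\rho|_a/2.$$

Next, Gaussian integration by parts gives $|\E\,\partial_{\bf E}^k\Pi|\le(k!\,\E\Pi^2)^{1/2}\le C\,\E|\Pi|$, for $k\le3$ and every diagonal matrix $\bf E$ of unit norm orthogonal to $\diag(\sqrt{p_i})$. If $b\ne0$, the choice ${\bf E}=|b|_a^{-1}\diag(b_i/\sqrt{a_i})$ gives
$$\E\,\partial_{\bf E}\Pi=\frac1{|b|_a}\sum_i\frac{b_i}{a_i}\Big(b_i-\frac{p_i}2\Big)=|b|_a.$$
The choice ${\bf E}=(1-p_m)^{-1/2}\diag(\one_{i=m}-\sqrt{p_mp_i})$ gives $\partial^3_{\bf E}\Pi=(1-2p_m)/\sqrt{a_m(1-p_m)}$, which is at least $1/(3\sqrt{a_m})$ if $p_m\le1/3$. If $p_m>1/3$, then $m=2$, and either $|\rho_2|=1/2$ or $|b_2|\ge1$. In all cases $\E|H|\ge c(|\rho|_a+|b|_a+a_m^{-1/2})$, and Lemma \ref{algebra} concludes. \epf

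\section{The Whole Shape of the Young Diagrams}

Since $\lambda$ is integer valued, $L$ has to be rounded. Let $T_l(y)=y_1+\cdots+y_l$. When $T_m(y)=n$, let $[y]\in\Z^m$ be defined by $T_l([y])=\lfloor T_l(y)+1/2\rfloor$, $l=1,\dots,m$. Up to centering and scaling, the $T_l(L)$ have the joint law of the Brownian functionals $\hat L^l_m$ of \cite{HX}, so it is these functionals that are rounded. We have $[y]=\lambda$ if and only if $y\in\lambda+\C$, where
$$\C=\{u:\ T_m(u)=0,\ -1/2\le T_l(u)<1/2\text{ for all }l\}.$$
The cell $\C$ has volume one, is symmetric up to a null set, and is contained in $[-1,1]^m$. Let $Q$ be the law of $[L]$, and let
$$\delta_n(p)=\frac12\sum_{\lambda\in\Z^m}|P(\lambda)-Q(\lambda)|.$$

\begin{theo}\label{main}
There are absolute constants $c,C>0$ such that the following hold for all $n\ge1$, $m\ge2$ and $p$.
\begin{itemize}
\item[(i)] $\delta_n(p)\le C\sqrt{\Gamma(p)/n}$ and, if $np_m\ge1$, $\ \delta_n(p)\ge c\min\big(1,\sqrt{\Gamma(p)/n}\big)$.
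\item[(ii)] $\big|\delta_n(p)-\frac12\E|H(L)|\big|\le C\,\Gamma(p)/n$.
\end{itemize}
\end{theo}

The proof needs only an upper bound on the Schur function. Let $\Po_a(k)=e^{-a}a^k/k!$ and, for $\lambda\in\Z^m$ with sum $n$, write
$$h=\lambda+r,\qquad y=\lambda+\rho,\qquad z_i=\frac{h_i-a_i}{\sqrt{a_i}}=x_i+\frac{\bar r_i}{\sqrt{a_i}},\qquad t_i=\frac{\tau_i}{a_i}.$$
If $h$ is nonnegative and strictly decreasing within each block, let
$$M(\lambda)=\frac1{\Po_n(n)}\frac{V(x)^2}{V(r)}\prod_i\Po_{a_i}(h_i)\,e^{t_i(h_i-a_i)},$$
and otherwise let $M(\lambda)=0$.

\begin{lem}\label{dom}
For every partition $\lambda$ of $n$ with at most $m$ parts,
\begin{equation}\label{Pbar}
P(\lambda)\le\bar P(\lambda):=\frac1{\Po_n(n)}\frac{V(x)^2}{V(r)}\prod_i\Po_{a_i}(h_i)\ {\prod}''\,\frac{h_i-h_j}{a_i-a_j}\le M(\lambda).
\end{equation}
If $\eps\le1$, the total mass of $M$ is at most $e^{2\eps^2}$. After normalization, $M$ is the following law. Draw a multinomial vector $(N_\A)$, indexed by the blocks, with $N=n+\sum_i\tau_i$ trials and weights $\sum_{i\in\A}a_ie^{t_i}$. Then, independently for each block $\A$, of size $d$, let $(h_i)_{i\in\A}$ be $(d-1,\dots,0)$ plus the shape of a uniform word of length $N_\A$ on $d$ letters.
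\end{lem}

\pf In the irreducible $GL_m$-module of highest weight $\lambda$, the highest weight vector generates, under the block diagonal subgroup, an irreducible module $W$. It has dimension $V(h)/V(r)$, and $\diag(p)$ acts on it as the scalar $\prod_ip_i^{\lambda_i}$. By the Poincar\'e--Birkhoff--Witt theorem, the whole module is spanned by the images of $W$ under the ordered monomials in the matrix units $E_{j,i}$ with $p_i>p_j$. Each $E_{j,i}$ multiplies an eigenvalue of $\diag(p)$ by $p_j/p_i$. We thus obtain the classical bound by the character of a generalized Verma module:
$$s_\lambda(p)\le\frac{V(h)}{V(r)}\prod_ip_i^{\lambda_i}\ {\prod}''\frac{a_i}{a_i-a_j}.$$
Since $V(h)^2=V(x)^2{\prod}'a_i$, inserting this in (\ref{law}) gives $P\le\bar P$. Then $\bar P\le M$ by (\ref{tau}) and $1+w\le e^w$.

Let $\nu$ be the shape of a uniform word on $d$ letters whose length is Poisson with mean $da$. By (\ref{law}), $\nu+(d-1,\dots,0)$ follows the Charlier ensemble \cite{Jo}
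$$\mathrm{Ch}_{d,a}(h)=\frac{\Delta(h)^2}{a^{d(d-1)/2}\,0!\,1!\cdots(d-1)!}\prod_{i=1}^d\Po_a(h_i).$$
Now $\Po_a(k)e^{t(k-a)}=\Po_{ae^t}(k)e^{a(e^t-1-t)}$. Hence $M$ is $e^\kappa/\Po_n(n)$ times the product over the blocks of the $\mathrm{Ch}_{d_i,a_ie^{t_i}}$, where
$$\kappa=\sum_i\Big(a_i(e^{t_i}-1-t_i)+\frac{t_i(d_i-1)}2\Big).$$
This product is restricted to $\sum_i\lambda_i=n$. Since $\sum_i\tau_i={\sum}''1$, the restriction says that the lengths of the words add up to $N$. This gives the stated description, and the total mass $e^\kappa\Po_{n'}(N)/\Po_n(n)$, with $n'=\sum_ia_ie^{t_i}$. Finally, $\Po_{n'}(N)\le\Po_N(N)\le\Po_n(n)$. If $\eps\le1$, then $|t_i|\le\eps/\sqrt{a_i}\le1$, and $\kappa\le2\eps^2$ by Lemma \ref{algebra}. \epf

The next lemma uses the growth chain of the shape \cite{OC}, together with a partial fraction expansion in the manner of Kerov \cite{Ke}.

\begin{lem}\label{unif}
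Let $h$ be $(d-1,\dots,0)$ plus the shape of a uniform word of length $N$ on $d$ letters, and let $w_i=h_i-N/d-(d-1)/2$. Then
$$\E\sum_iw_i^4\le Cd(N+d^2)^2,\qquad\E\min\Big(1,\sum_{i<j}\frac1{(h_i-h_j)^2}\Big)\le\frac{2d^3}{N+1}.$$
\end{lem}

\pf Let $P_N$ be the law of $h$, let $A_i=\Delta(h+e_i)/\Delta(h)\ge0$, and let $\Sigma_k=\sum_iw_i^k$, so that $\Sigma_1=0$. Expanding $\prod_j(1+1/(z-w_j))=1+\sum_iA_i/(z-w_i)$ at infinity shows that $\sum_iA_iw_i^k$ equals
$$d,\qquad\binom d2,\qquad\Sigma_2+\binom d3,\qquad\Sigma_3+\Big(d-\frac32\Big)\Sigma_2+\binom d4,$$
for $k=0,1,2,3$ respectively. By (\ref{law}) and the branching rule for $f^\lambda$, moving from $h$ to $h+e_i$ with probability $A_i/d$ takes $P_N$ to $P_{N+1}$. This move adds $e_i-\one/d$ to $w$. It increases $\Sigma_2$ by at most $2w_i+1$, and $\Sigma_4$ by at most $4(w_i^3-\Sigma_3/d)+8(w_i^2+\Sigma_2/d^2)+3$. The mean increases are therefore at most $d$ and $C(\Sigma_2+d^3)$. As $\Sigma_2\le d^3$ and $\Sigma_4\le d^5$ when $N=0$, the first bound follows.

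Next, (\ref{law}) gives $P_N(h)A_i^2=d(h_i+1)P_{N+1}(h+e_i)/(N+1)$. Summing over $h$ and $i$ yields $\E\sum_iA_i^2\le d\big(N+1+\binom d2\big)/(N+1)$. So $D=\sum_i(A_i-1)^2$ has mean at most $d^3/(2(N+1))$. If $D\le1/4$, every $A_i$ is at least $1/2$, and
$$\sum_{i<j}\frac1{(h_i-h_j)^2}\le-\sum_{i<j}\log\Big(1-\frac1{(h_i-h_j)^2}\Big)=\sum_i(A_i-1-\log A_i)\le D.$$
The minimum in the statement is thus always at most $4D$. \epf

We shall also need Stirling's formula. If $a\ge1$, $|z|\le\sqrt a/2$ and $a+z\sqrt a$ is an integer, then
\begin{equation}\label{stirling}
\log\big(\sqrt{2\pi a}\,\Po_a(a+z\sqrt a)\big)=-\frac{z^2}2+\frac{z^3-3z}{6\sqrt a}-\frac{z^4}{12a}+O\Big(\frac{1+z^2}a+\frac{|z|^5}{a^{3/2}}\Big).
\end{equation}

\noindent{\bf Proof of Theorem \ref{main}.} By Proposition \ref{size}, (ii) implies the upper bound in (i), and also the lower bound when $\eps$ is below a small absolute constant. For larger $\eps$, the lower bound is Proposition \ref{converse} of the Appendix, and (ii) is trivial. So it suffices to prove (ii) for small $\eps$. Note that $a_i\ge(r_i+1)^2/\eps^2$ and $a_i\ge d_i^2/\eps^2$. Let
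$$R(y)=\eps^2+\sum_i\frac{x_i^4}{a_i}+{\sum}'\frac1{(y_i-y_j)^2}$$
on the chamber, and $R=\infty$ outside it. Proposition \ref{moments} gives $\E R\le C\eps^2$. If $R(y)\le1/100$, all the gaps of $y$ within blocks are at least $10$. Then, whenever $\max_i|y_i'-y_i|\le2$,
\begin{equation}\label{cont}
\begin{gathered}
R(y')\asymp R(y),\qquad|S_\rho(y')-S_\rho(y)|\le C\big(\eps^2+J_\rho(y)\big),\\
|\Pi(y')-\Pi(y)|\le C\sum_i\frac{x_i^2+|\tau_i|+\bar r_i+1}{a_i}\le CR(y).
\end{gathered}
\end{equation}
Call $\lambda$ {\it good} if $R(\lambda+\rho)\le1/100$.

We first bound the mass of the other points. With the notation of Lemma \ref{dom} and its proof, $n'=N+O(\eps^2)$ and $|t_i|\le\eps/\sqrt{a_i}$. So, for $i\in\A$, the binomial variable $N_\A$ satisfies
$$\Big|\frac{\E N_\A}{d_i}-a_i\Big|\le C\sqrt{a_i},\qquad\E(N_\A-\E N_\A)^4\le C(d_ia_i)^2,\qquad\E\frac1{N_\A+1}\le\frac1{\E N_\A}.$$
Also $y_i-a_i=w_i+(N_\A/d_i-a_i)+O(\sqrt{a_i})$, with $w$ as in Lemma \ref{unif}. By that lemma, under the normalized $M$, the mean of $\min(1,R(\lambda+\rho))$ is at most $\eps^2+C\sum_id_i^2/a_i$. Hence
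\begin{equation}\label{bad}
M(\lambda\text{ is not good})\le C\eps^2.
\end{equation}

Now let $\lambda$ be good and $y=\lambda+\rho$. Then $|z_i|\le a_i^{1/4}+1\le\sqrt{a_i}/2$, so (\ref{stirling}) applies. Substitute $z_i=x_i+\bar r_i/\sqrt{a_i}$, and use $|\bar r|_a\le\eps$, $|\tau|_a\le\eps$ and $1/n\le\eps^2$. This gives
$$M(\lambda)=g(y)\exp\big(\Pi(y)+O(R(y))\big).$$
For $u\in\C$,
$$\frac{g(y+u)+g(y-u)}2\ge\sqrt{g(y+u)g(y-u)}=g(y)\,e^{-|u|_a^2/2}\,{\prod}'\Big(1-\frac{(u_i-u_j)^2}{(y_i-y_j)^2}\Big),$$
and so $\int_{y+\C}g\ge(1-4R(y))g(y)$. With (\ref{cont}), and since $R\le C$ on $y+\C$,
\begin{equation}\label{local}
M(\lambda)\le\int_{y+\C}g\,e^{\Pi+CR}\le\int_{y+\C}g\,\big(1+\Pi+CR+C\Pi^2e^{|\Pi|}\big).
\end{equation}

Let $\Omega$ be the union of the cells $\lambda+\rho+\C$ with $\lambda$ good. By (\ref{cont}), $\{R\le c\}\subset\Omega\subset\{R\le C\}$, so that $\PP(L\notin\Omega)\le C\eps^2$. By (\ref{grad}), $\Pi(L)$ is a $C$-Lipschitz function of $\X^0$ on the symmetric convex set $\{\sum_i\xi_i^4/a_i\le C\}$. It therefore has an odd $C$-Lipschitz extension, and concentration gives $\E(e^{2|\Pi|};L\in\Omega)\le C$. As $\E\Pi^4\le C\eps^4$, the Cauchy--Schwarz inequality yields
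$$\E(\Pi^2e^{|\Pi|};L\in\Omega)+\E(|1+\Pi|;L\notin\Omega)\le C\eps^2.$$
Set $\tilde Q(\lambda)=\int_{\lambda+\rho+\C}g(1+\Pi)$. From $P\le M$, (\ref{bad}) and (\ref{local}), $\sum_\lambda(P-\tilde Q)_+\le C\eps^2$. Both $P$ and $\tilde Q$ have total mass one, and therefore $\sum_\lambda|P-\tilde Q|\le C\eps^2$.

It remains to remove the shift. We have $\partial_\rho\Pi=\sum_i\rho_ix_i^2/(2a_i)$, so
$$\|(g\Pi)(\cdot+\rho)-g\Pi\|_1\le\E|S_\rho\Pi|+\E|\partial_\rho\Pi|\le C\eps^2.$$
Together with (\ref{shift}), this gives the expansion
\begin{equation}\label{edgeworth}
\sum_\lambda\Big|P(\lambda)-\int_{\lambda+\C}g\,(1+H)\Big|\le C\eps^2.
\end{equation}
Thus $2\delta_n(p)=\E|\bar H|+O(\eps^2)$, where $\bar H=\E(H(L)\mid[L])$. By (\ref{cont}), $|H(L)-\bar H|\le C(R+J_\rho)(L)$ when $R(L)\le1/100$. Hence
$$\E|H(L)-\bar H|\le C\eps^2+2(\E H^2)^{1/2}\,\PP(R(L)>1/100)^{1/2}\le C\eps^2,$$
and (ii) is proved. \epf

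\begin{cor}\label{kolm}
For all $n\ge1$, $m\ge2$ and $p$,
$$\sup_{s\in\R^{m-1}}\big|\PP(T_l(\lambda)\le s_l,\ l<m)-\PP(T_l(L)\le s_l,\ l<m)\big|\le C\sqrt{\Gamma(p)/n}.$$
In particular, this bounds the Kolmogorov distance between $(LI_n-np_1)/\sqrt{np_1}$ and $\xi_1$.
\end{cor}

\pf The event $\{T_l([L])\le s_l,\ l<m\}$ is $\{T_l(L+v)<s_l,\ l<m\}$, where $T_l(v)=s_l-\lfloor s_l\rfloor-1/2$ for $l<m$ and $T_m(v)=0$. Since $|v_i|\le1$, Proposition \ref{moments} gives $\E J_v\le C\eps^2$. Now apply (\ref{shift}) and Theorem \ref{main}. \epf

\begin{remk}\rm
\begin{itemize}
\item[(i)] Corollary \ref{kolm} contains (\ref{HX}). For fixed $p$, it removes the logarithms from the rates of \cite{HT} and \cite{DH}, and answers the question left open in \cite[Section 5]{HT}. By Theorem \ref{main}(ii), $\sqrt n\,\delta_n(p)$ even has an explicit positive limit.
\item[(ii)] Let $m$ and $p$ vary with $n$, with $np_m\ge1$. Then $\delta_n(p)\to0$ if and only if $\Gamma(p)=o(n)$. For uniform letters, $\delta_n\asymp\min(1,m^2/\sqrt n)$, and the condition is $m=o(n^{1/4})$. No distribution allows faster growth, since $\Gamma(p)\ge m^4/4$ by the Cauchy--Schwarz inequality. A threshold of the same nature, for Wishart matrices, is found in \cite{BDER} and \cite{JL}.
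\item[(iii)] The lower bound needs some condition such as $np_m\ge1$. If $n$ is fixed, $p=(1-t,t)$ and $t\to0$, then $\Gamma(p)\to\infty$, while both $P$ and $Q$ concentrate on $(n,0)$.
\item[(iv)] The numbers $b_i$ are familiar as corrections to the mean shape: $b_1$ appears in \cite{ITW}, and the partial sums of $b$ in \cite{OW}.
\end{itemize}
\end{remk}

\section{Poissonized Words and the First Rows}

The first rows can be followed far beyond the range $\Gamma(p)=o(n)$. In this section, $m$ and $p$ depend on $n$ in an arbitrary way, $a_i=np_i$, and $a_i=0$ for $i>m$. Define $\zeta>a_1$, $\mu$ and $\sigma>0$ by
$$\sum_i\frac{a_i}{(\zeta-a_i)^2}=1,\qquad\mu=\zeta+\sum_i\frac{a_i}{\zeta-a_i},\qquad\sigma^3=\zeta^2\sum_i\frac{a_i}{(\zeta-a_i)^3},$$
and let
$$\theta_i^{(n)}=\frac{a_i}{\sigma(\zeta-a_i)},\qquad\beta_n=\frac\zeta{\sigma\sqrt n}.$$
Then $\sqrt n\le\zeta\le a_1+\sqrt n$ and $\sigma^3\ge\zeta$, so that $\sigma\to\infty$. Moreover, $\sum_i(\theta_i^{(n)})^3\le1$ and $\beta_n\le\theta_1^{(n)}+1/\sigma$. Hence every sequence of alphabets has a subsequence along which
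\begin{equation}\label{hyp}
\theta_i^{(n)}\to\theta_i\quad\text{for each }i\ge1,\qquad\beta_n\to\beta\in[0,\theta_1].
\end{equation}
Let $\gamma_+=\{\max(1/4,4|t|/3)+\ii t:t\in\R\}$ and $\gamma_-=-1+\ii\R$, both oriented upwards, and set
$$\Psi(v)=e^{v^3/3}\prod_{i\ge1}\frac{\exp(-\theta_iv-\theta_i^2v^2/2-\theta_i^3v^3/3)}{1-\theta_iv},$$
$$A(x)=\int_{\gamma_+}\Psi(v)e^{-xv}\frac{dv}{2\pi\ii},\qquad B(x)=\int_{\gamma_-}\frac{e^{xv}}{\Psi(v)}\frac{dv}{2\pi\ii},\qquad K_\theta(x,y)=\int_0^\infty A(x+t)B(y+t)\,dt.$$
The proof below shows that these integrals converge, and that $K_\theta$ is the kernel of a determinantal point process with finitely many points in each half-line $(t,\infty)$. Let $\chi_1\ge\chi_2\ge\cdots$ be its points, with $\chi_j=-\infty$ if there are fewer than $j$. If $\theta_1=0$, then $A=B=\mathrm{Ai}$, and $(\chi_1,\dots,\chi_k)$ has the multivariate Tracy--Widom law $F_k$.

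\begin{theo}\label{edge}
Under (\ref{hyp}), for each $k\ge1$, the vector $((\lambda_j-\mu)/\sigma)_{1\le j\le k}$ converges in law, in $[-\infty,\infty)^k$, to a vector $Y$ with $Y_1$ almost surely finite. The law of $Y$ is determined by
$$(Y_1+\beta Z,\dots,Y_k+\beta Z)\stackrel d=(\chi_1,\dots,\chi_k),$$
where $Z$ is standard normal and independent of $Y$.
\end{theo}

\pf Fix $s\in\R$, and first let the length of the word be Poisson with mean $\alpha=n+s\sqrt n$. By (\ref{law}), the shape then follows a Schur measure. By Okounkov's theorem \cite{Ok}, the set $\{\lambda_j-j:j\ge1\}$ is determinantal, with kernel
$$K_n(i,j)=\sum_{l\ge1}[z^{i+l}]\phi(z)\cdot[z^{-j-l}]\frac1{\phi(z)},\qquad\phi(z)=e^{-\alpha/(nz)}\prod_i\frac1{1-a_iz}.$$
The Laurent coefficients are taken in $0<|z|<1/a_1$. Let $q_i=a_i/\zeta$, $\vartheta_i=1/(\sigma(1-q_i))$ and $\nu_i=q_i\vartheta_i^3$. Then $\vartheta_i=\theta_i^{(n)}+1/\sigma\le2$, $\sum_i\nu_i=1$ and $\nu_i\to\theta_i^3$. Let
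$$\Phi(u)=\zeta(1-e^{-u})-\sum_i\log\frac{1-q_ie^u}{1-q_i}-\mu u,\qquad\Psi_n(v)=e^{\Phi(v/\sigma)},\qquad\tilde v=\sigma(1-e^{-v/\sigma}).$$
Put $z=e^{v/\sigma}/\zeta$ in Cauchy's formula. For $i=\mu+\sigma x$ and $j=\mu+\sigma y$, this gives
\begin{equation}\label{kernel}
\sigma\zeta^{j-i}K_n(i,j)=\frac1\sigma\sum_{l\ge1}A_n(x+l/\sigma)B_n(y+l/\sigma),
\end{equation}
$$A_n(x)=\int\Psi_n(v)e^{s\beta_n\tilde v-xv}\frac{dv}{2\pi\ii},\qquad B_n(x)=\int\frac{e^{xv-s\beta_n\tilde v}}{\Psi_n(v)}\frac{dv}{2\pi\ii}.$$
These integrals are over the parts of $\gamma_+$ and $\gamma_-$, respectively, where $|\mathrm{Im}\,v|\le\pi\sigma$. Their images are loops around $0$ which leave the poles outside, as $1/q_1\ge e^{1/(2\sigma)}$.

From the definitions of $\zeta$ and $\mu$,
\begin{equation}\label{Phi}
\Phi'(u)=\sigma^3\sum_i\nu_i(1-q_i)\frac{(1-e^{-u})^2}{e^{-u}-q_i},\qquad\text{that is,}\qquad
\frac{\Psi_n'(v)}{\Psi_n(v)}=\tilde v^2+\sum_i\frac{\nu_i\vartheta_i\tilde v^3}{1-\vartheta_i\tilde v}.
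\end{equation}
On a compact subset of $\mathbb C\setminus[1/2,\infty)$, the terms with $i>I$ add up to $O(I^{-1/3}+1/\sigma)$. Hence $\Psi_n'/\Psi_n\to\Psi'/\Psi$, and $\Psi_n\to\Psi$, locally uniformly on this domain.

We next bound the integrands. Let $\kappa=3/4$, $u=t(1+\ii\kappa)$ with $0<t\le\pi/\kappa$, and $\omega=e^{-u}$. For $0\le q\le1$,
$$\mathrm{Re}\,\frac{(1+\ii\kappa)(1-\omega)^2}{\omega-q}=\frac{2(1-q)|\omega|^2f_0(t)+q|1-\omega|^2f_1(t)}{|\omega-q|^2},$$
where
$$f_0(t)=\cosh t\cos\kappa t-\kappa\sinh t\sin\kappa t-1,\qquad f_1(t)=e^{-t}(\cos\kappa t+\kappa\sin\kappa t)-1.$$
Clearly $f_1(t)\le e^{-t}(1+\kappa^2t)-1\le-ct$. The derivative $f_0'(t)=(1-\kappa^2)\sinh t\cos\kappa t-2\kappa\cosh t\sin\kappa t$ is negative. This is obvious if $\kappa t\ge\pi/2$, and otherwise follows from $\tanh t\le t$, $\tan\kappa t\ge\kappa t$ and $3\kappa^2>1$. As $f_0''(0)<0$, we get $f_0(t)\le-ct^2$. The above real part is thus at most $-ct^2/(1-q+t)$, and (\ref{Phi}) gives
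$$\frac d{dt}\,\mathrm{Re}\,\Phi(t(1\pm\ii\kappa))\le-\frac{c\sigma^3t^2}{1+2\sigma t}.$$
Therefore $|\Psi_n(v)|\le Ce^{-c|v|^2}$ on the first contour. For the second, with $u_0=-1/\sigma$,
\begin{align*}
\mathrm{Re}\,\Phi(u_0+\ii t)-\Phi(u_0)&=\zeta e^{-u_0}(1-\cos t)-\frac12\sum_i\log\Big(1+\frac{2q_ie^{u_0}(1-\cos t)}{(1-q_ie^{u_0})^2}\Big)\\
&\ge-(1-\cos t)\,\Phi''(u_0).
\end{align*}
Here $\Phi''(u_0)/\sigma^2\to(\log\Psi)''(-1)$. This limit is negative, because $\Psi'/\Psi$ is a convex combination of the functions $v^2/(1-\theta v)$, $0\le\theta\le1$. So $|\Psi_n(v)|^{-1}\le Ce^{-c|v|^2}$ on the second contour, for large $n$.

On both contours $|\tilde v|\le3|v|$. By dominated convergence, $A_n(x)\to A(x-\beta s)$ and $B_n(x)\to B(x-\beta s)$ locally uniformly, with the uniform bound $O(e^{-x/4})$ on each half-line $x\ge x_0$. Thus (\ref{kernel}) converges to $K_\theta(x-\beta s,y-\beta s)$, and is $O(e^{-(x+y)/4})$ for $x,y\ge x_0$. By Hadamard's inequality, the Fredholm series giving the joint generating functions of the numbers of points in half-lines converge. The limiting point process therefore exists and, for the Poissonized word,
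\begin{equation}\label{pois}
\PP(\lambda_j\le\mu+\sigma t_j,\ j\le k)\to F(t-\beta s\one),\qquad F(t):=\PP(\chi_j\le t_j,\ j\le k).
\end{equation}

Let us check that $\chi_1$ is finite. By Gessel's identity \cite{Ge}, $e^\alpha\PP(\lambda_1\le l)$ is the $l\times l$ Toeplitz determinant $D_l$ with symbol $e^{1/z}\prod_i(1+\alpha p_iz)$. The Toeplitz matrix of each factor has nonnegative minors, and so has their product. The Desnanot--Jacobi identity then gives $D_{l-1}D_{l+1}\le D_l^2$. Hence $t\mapsto\PP(\chi_1\le t)$ is log-concave. If it did not tend to $0$ at $-\infty$, it would be identically $1$. Then $K_\theta(x,x)$, and with it $AB$, would vanish identically. But $A$ and $B$ are entire, and $B\not\equiv0$ by injectivity of the Fourier transform. If $\theta_1=0$, then $A=\mathrm{Ai}$. If $\theta_1>0$, moving $\gamma_+$ across the pole $1/\theta_1$ shows that $e^{x/\theta_1}A(x)$ is a nonzero polynomial plus $o(1)$, as $x\to+\infty$. So $AB\not\equiv0$.

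Finally, we de-Poissonize. Let $G_n(s,t)$ be the probability in (\ref{pois}) for a word of fixed length $\lfloor n+s\sqrt n\rfloor_+$. It is non-increasing in $s$, since appending a letter adds a box to the shape. For fixed $t$, Helly's theorem provides subsequential limits $G(\cdot,t)$. By (\ref{pois}) and the local limit theorem for Poisson laws, each of them satisfies
$$\E\,G(s+Z,t)=F(t-\beta s\one),\qquad s\in\R.$$
Gaussian convolution is injective on $L^\infty(\R)$. Hence the one-sided limits $G(s\pm,t)$ do not depend on the subsequence, and $G(s\pm,t)=G(0\pm,t-\beta s\one)$. If $\beta=0$, then $G_n(0,t)\to F(t)$. If $\beta>0$, then $G(0+,t)=G(0-,t)$, and so $G_n(0,t)$ converges, for all but countably many $t$ on each line parallel to $\one$. In both cases, the limit agrees almost everywhere with the distribution function of a vector $Y$ such that $\PP(Y+\beta Z\one\le t)=F(t)$. The same injectivity shows that this relation determines the law of $Y$. \epf

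\begin{cor}\label{tw}
If $\theta_1^{(n)}\to0$, then $((\lambda_j-\mu)/\sigma)_{1\le j\le k}\Longrightarrow F_k$ for each $k\ge1$. This is the case whenever the number $d_1$ of most probable letters tends to infinity with $n$.
\end{cor}

\pf Here (\ref{hyp}) holds with $\theta=0$ and $\beta=0$. For the last claim, $d_1(\theta_1^{(n)})^3\le1$. \epf

\begin{remk}\rm
\begin{itemize}
\item[(i)] In \cite[Theorem 4.4]{HX}, the limits in $n$ and in $d_1$ are successive. In Corollary \ref{tw} they are simultaneous, and none of the growth or gap conditions of \cite{Jo}, \cite{BH} and \cite{DH} is needed, the centering $\mu$ now taking every letter into account. For uniform letters, $\mu=n/m+2\sqrt n$ and $\sigma=n^{1/6}(1+\sqrt n/m)^{2/3}$, as in \cite{Jo}.
\item[(ii)] With finitely many nonzero $\theta_i$, the kernel $K_\theta$ is of the kind found by Baik, Ben Arous and P\'ech\'e \cite{BBP}. Related kernels with summable sequences of parameters appear in \cite{BP} and \cite{Di}, whereas here only the cubes need be summable. The definition of $\mu$ and $\sigma$ through a double critical point parallels that of El Karoui \cite{EK} for Wishart matrices.
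\end{itemize}
\end{remk}

\section{Appendix}

We prove here the lower bound of Theorem \ref{main} when $\eps$ is not small. Consider a sequence of pairs $(n,p)$ with $a_m\ge1$ and $\delta:=\delta_n(p)\to0$. All the $o(\cdot)$ below are uniform in the indices.

Let $G_0$ be the event that $P([L])\ge(1-\sqrt\delta)\,Q([L])>0$ holds both for $\X^0$ and for $-\X^0$. Then $\PP(G_0)\ge1-2\sqrt\delta\to1$. On $G_0$, the vector $[L]$ is a partition for both signs. Therefore, for all $i$, and all $j$ with $p_j<p_i$,
\begin{equation}\label{G0}
|\sqrt{a_i}\xi_i|\le a_i+1,\qquad|\sqrt{a_i}\xi_i-\sqrt{a_j}\xi_j|\le a_i-a_j+2.
\end{equation}

\begin{lem}\label{sep}
We have $a_m\to\infty$, $d_i+r_i=o(a_i)$, and $j-i=o(a_i-a_j)$ whenever $p_i>p_j$.
\end{lem}

\pf On $G_0$, $|\X^0_{m,m}|\le\sqrt{a_m}+1$. This Gaussian variable has variance at least $1/2$, and so $a_m\to\infty$. By the Paley--Zygmund inequality, a nonnegative quadratic polynomial in $\X^0$ exceeds half its mean with probability at least $c$. Square (\ref{G0}), average over blocks, and use Proposition \ref{moments}. It follows that, eventually,
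\begin{equation}\label{crude}
d_i\le3a_i,\qquad a_id_i+a_jd_j\le4(a_i-a_j)^2\quad\text{if }p_i>p_j.
\end{equation}

Suppose that, along a subsequence, some block has size $d$ and $a_i=a$, with $d/a$ bounded away from zero. Then $d\to\infty$. Number the indices of this block $1,\dots,d$, and let $I\in[d/3,2d/3]$ minimize $L_I-L_{I+1}$. By Ben Arous and Bourgade \cite[Corollary 1.5]{BB}, the smallest gap between the eigenvalues of the $d\times d$ GUE in $[-\sqrt d/10,\sqrt d/10]$ is of order $d^{-5/6}$ in probability. By the semicircle law, these eigenvalues have their indices in $[d/3,2d/3]$ with probability tending to one. So $L_I-L_{I+1}\to0$ in probability.

Let $v$ be supported by the block, with zero sum, and satisfy $|v_i|\le s$ and $|v_i-v_{i+1}|\le s/d$ there. By (\ref{shift}), (\ref{crude}) and Proposition \ref{moments}, the laws of $L$ and $L+v$ are within $Cs$ in total variation. We use this twice.

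First, take $v$ equal to $3\eta$ on $[d/4,3d/4]$, with $s=C\eta$, where $\eta$ is a small absolute constant. This shift preserves $I$ and adds $3\eta$ to $L_I$. The events $\{\mathrm{dist}(L_I,\Z)\le\eta\}$ and $\{\mathrm{dist}(L_I+3\eta,\Z)\le\eta\}$ are disjoint, and their probabilities differ by at most $1/3$. So, with probability at least $1/3-o(1)$, there is an integer $k$ such that
$$k+\eta/2\le L_{I+1}\le L_I\le k+1-\eta/2.$$

Second, take $v$ vanishing on $[d/4,3d/4]$, with sum $1$ on the first quarter and $-1$ on the last, and with $s=C/d$. Let $U$ be uniform on $[0,1]$ and independent of $L$. The laws of $L$ and $L'=L+Uv$ are within $o(1)$. Given $L$, the fractional part of $T_I(L')+1/2$ exceeds $1-\eta/2$ with probability $\eta/2$. When this and the previous event both occur, $[L']_I=k$ and $[L']_{I+1}=k+1$. Hence $[L]$ fails to be a partition with probability at least $\eta/6-o(1)$, a contradiction.

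Thus $d_i=o(a_i)$. By (\ref{crude}), $d_i+d_j=o(a_i-a_j)$ when $p_i>p_j$. Adding over consecutive blocks gives $j-i=o(a_i-a_j)$. Finally, $r_i=o(a_i)$ follows by taking $j=m$, or from $r_i\le d_i$ in the last block. \epf

\begin{prop}\label{converse}
For each $\eps_0>0$, the distance $\delta_n(p)$ is bounded away from zero over all $n$, $m\ge2$ and $p$ such that $np_m\ge1$ and $\eps\ge\eps_0$.
\end{prop}

\pf Otherwise, there is a sequence as above with $\eps\ge\eps_0$. Let $\varsigma=\sum_i(r_i+1)/a_i$, so that $\sum_id_i/a_i\le2\varsigma$ and $m^2/n\le2\varsigma$. For each $k$, $\varsigma\le\eps^2/k+k^2/a_m$, and hence $\varsigma=o(\eps^2)$.

Let $G$ be the part of $G_0$ where $|\xi_i|\le C\sqrt{d_i}+a_i^{1/4}$ for all $i$. This event is invariant under $\X^0\mapsto-\X^0$, and $\xi_i=o(\sqrt{a_i})$ on it. The mean operator norm of a block of $\X^0$ is $O(\sqrt{d_i})$. By concentration, each block violates the bound with probability at most $e^{-\sqrt{a_i}/2}$. The distinct $a_i$ are eventually at least one apart, and $a_m\to\infty$, so $\PP(G)\to1$.

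For a partition $\lambda$, let $\ell(\lambda)=\log(\bar P(\lambda)/g(\lambda+\rho))$. By (\ref{g}) and (\ref{Pbar}),
\begin{equation}\label{ell}
\ell(\lambda)=\sum_i\Big(\log\big(\sqrt{2\pi a_i}\,\Po_{a_i}(h_i)\big)+\frac{x_i^2}2\Big)+{\sum}''\log\frac{h_i-h_j}{a_i-a_j}+O(1/n).
\end{equation}
We bound $\E(\ell([L]);G)$ from below and from above.

For the lower bound, let $\omega(y)=\sum_i1/a_i+{\sum}'(y_i-y_j)^{-2}$. Let $\tilde g$ be given by (\ref{g}) on the whole hyperplane, and let $U$ be uniform on $\C$. Suppose that $|y_i-y_j|\ge1$ within blocks. By Jensen's inequality and the symmetry of $\C$,
$$\log\int_{y+\C}\tilde g\ge\log\tilde g(y)-\frac12\E|U|_a^2+{\sum}'\,\E\log\Big|1-\frac{(U_i-U_j)^2}{(y_i-y_j)^2}\Big|\ge\log\tilde g(y)-C\omega(y),$$
because $U_i-U_j$ is bounded by $2$ and has a density bounded by $1$. Apply this to the points $\lambda+\rho$, with $\lambda$ a partition, and to their images under the permutations within blocks. These are distinct points of $\rho+\Z^m$, and $\int\tilde g$ is the number of such permutations. Hence
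$$\sum_\lambda g(\lambda+\rho)\,e^{-C\omega(\lambda+\rho)}\le1.$$
On $G$, $(1-\sqrt\delta)Q([L])\le g([L]+\rho)e^{\ell([L])}$, and so
$$\E\big(e^{-\ell([L])-C\omega([L]+\rho)};G\big)\le1+o(1).$$
Also on $G$, the gaps of $[L]+\rho$ within blocks are at least $\max(1,L_i-L_j-2)$, so that $\omega([L]+\rho)\le9\omega(L)$. Since $\E\,\omega(L)\le C\varsigma$, Jensen's inequality gives
\begin{equation}\label{lower}
\E(\ell([L]);G)\ge-o(\eps^2).
\end{equation}

For the upper bound, call a term {\it negligible} if its absolute value has mean $o(\eps^2)$ on $G$. On $G$, write $[L]=L+u$, with $|u_i|\le1$. In (\ref{ell}),
$$x_i=\xi_i+\frac{\rho_i+u_i}{\sqrt{a_i}},\qquad z_i=\xi_i+s_i,\qquad s_i=\frac{r_i+u_i}{\sqrt{a_i}},$$
where $s_i=o(\sqrt{a_i})$ and $\sum_is_i^2\le\eps^2$. By (\ref{stirling}) and $\sum_i\bar r_i\rho_i/a_i=0$, the first sum in (\ref{ell}) is
$$\sum_i\left(\frac{\xi_i^3-3\xi_i-6\bar r_i\xi_i}{6\sqrt{a_i}}+\frac{\rho_i\xi_i^2}{2a_i}\right)+\sum_i\frac1{a_i}\left(-\frac{\bar r_i^2}2+\frac{\bar r_i\xi_i^2}2-\frac{\xi_i^4}{12}\right),$$
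up to the negligible error $O(\varsigma+\sum_i\xi_i^2/a_i)+o(\eps^2+\sum_i\xi_i^4/a_i)$.

In the second sum, $(h_i-h_j)/(a_i-a_j)=1+\gamma_{ij}+\eta_{ij}$, where
$$\gamma_{ij}=\frac{\sqrt{a_i}\xi_i-\sqrt{a_j}\xi_j}{a_i-a_j},\qquad\eta_{ij}=\frac{j-i+u_i-u_j}{a_i-a_j}.$$
By (\ref{G0}) and Lemma \ref{sep}, $|\gamma_{ij}|\le2$ and $\eta_{ij}=o(1)$. By (\ref{tau}),
$${\sum}''\eta_{ij}=\sum_i\frac{\bar r_i\tau_i}{a_i}+O(\eps\sqrt\varsigma),\qquad{\sum}''|\eta_{ij}|\le3\sum_i\frac{r_i\tau_i}{a_i}\le3\eps^2,$$
so that ${\sum}''\eta_{ij}^2=o(\eps^2)$. By Proposition \ref{moments}, the first identity of Lemma \ref{algebra}, and (\ref{tau}) with $v_i=d_i$,
$$\E\,{\sum}''\gamma_{ij}^2={\sum}''\,\frac{a_id_i+a_jd_j}{(a_i-a_j)^2}+O(\varsigma)=\sum_i\frac{\tau_i^2+\tau_id_i}{a_i}+O(\varsigma)\le C\eps^2.$$
As $\log(1+w)\le w-w^2/2+w^3/3$, the second sum in (\ref{ell}) is at most
$${\sum}''\Big(\gamma_{ij}+\frac{\gamma_{ij}^3}3\Big)+\sum_i\frac{\bar r_i\tau_i}{a_i}-\frac12{\sum}''\gamma_{ij}^2,$$
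up to the negligible error $O\big(\eps\sqrt\varsigma+{\sum}''(|\gamma_{ij}\eta_{ij}|+\eta_{ij}^2)\big)$.

In each of these two expansions, the first sum is an odd function of $\X^0$, and so has mean zero on $G$. What remains is
$$\mathcal E=\sum_i\frac1{a_i}\left(\bar r_i\tau_i-\frac{\bar r_i^2}2+\frac{\bar r_i\xi_i^2}2-\frac{\xi_i^4}{12}\right)-\frac12{\sum}''\gamma_{ij}^2.$$
This is a polynomial of degree four in $\X^0$ with $\E|\mathcal E|\le C\eps^2$. Hence $\E\,\mathcal E^2\le C\eps^4$, and $\E(\mathcal E;G)=\E\,\mathcal E+o(\eps^2)$. By Proposition \ref{moments}, and since $\tau_i-\bar r_i+d_i/2=b_i+1/2$,
\begin{align*}
\E\,\mathcal E&=\sum_i\frac1{a_i}\left(\bar r_i\tau_i-\frac{\bar r_i^2}2+\frac{\bar r_id_i}2-\frac{d_i^2}6-\frac{\tau_i^2+\tau_id_i}2\right)+O(\varsigma)\\
&=-\sum_i\frac1{a_i}\left(\frac{(b_i+1/2)^2}2+\frac{d_i^2}{24}\right)+O(\varsigma).
\end{align*}
The last sum is at least $c\sum_i(b_i^2+d_i^2)/a_i$, and so at least $c\eps^2$ by Lemma \ref{algebra}. Therefore $\E(\ell([L]);G)\le-c\eps^2+o(\eps^2)$, which contradicts (\ref{lower}). \epf

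\end{document}
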